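\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\triv}{\mathbf 1}
\newcommand{\Het}{H^1_{\text{\rm\'et}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vchar}{char}

\begin{document}

\title[Fixed points and cohomology of hyperelliptic curves]
{Simple fixed points and the \'etale cohomology of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the formulae of T.~and V.~Dokchitser for the quotient
of a hyperelliptic curve by a group of affine automorphisms, and for the action
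of this group on \'etale cohomology. The second formula is obtained,
independently of the first, from a single count of fixed points in which every
multiplicity is~$1$, also when the group acts wildly.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This note gives simpler proofs of the results of T.~and V.~Dokchitser \cite{DD}
on affine automorphisms of hyperelliptic curves, in their full generality.

Fix a field $k$ of characteristic different from $2$ and a non-constant
polynomial $f\in k[X]$ without repeated roots. Let $C$ be the smooth projective
curve with affine equation
$$
  Y^2=f(X)=c\prod_{r\in R}(X-r),\qquad R\subset\bar k.
$$
An automorphism $g$ of $C/k$ is \emph{affine} if
$$
  g(X)=\alpha(g)X+\beta(g),\qquad g(Y)=\gamma(g)Y
$$
with $\alpha(g),\beta(g),\gamma(g)\in k$. One example is the hyperelliptic
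involution $\iota\colon(X,Y)\mapsto(X,-Y)$. Let $G$ be a finite group of affine
automorphisms. It acts on the $X$-line and permutes $R$, with set of orbits
$R/G$ and permutation representation $\CC[R]$. The two main theorems of
\cite{DD} are as follows.

\begin{theorem}[Quotient curve]\label{quot}
If $\iota\notin G$, put $x=\prod_{g\in G}g(X)$.
\begin{enumerate}
\item If $\iota\in G$, then $C/G\simeq\PP^1_k$.
\item If $\gamma=\triv$, then $k(C/G)=k(x,y)$ with $y=Y$, and
$$
  y^2=c\,(-1)^{|R|-|R/G|}\prod_{O\in R/G}\Bigl(x-\prod_{r\in O}r\Bigr).
$$
\item If $\iota\notin G$ and $\gamma\ne\triv$, let $U\subset k$ consist of the
points of the affine $X$-line with non-trivial stabiliser, and put
$$
  m=|G|/|U|,\qquad \mu=\prod_{r\in U}r^m,\qquad
  y=Y\prod_{r\in U}(X-r)^{\lfloor m/2\rfloor}.
$$
Then $k(C/G)=k(x,y)$, and
$$
  y^2=c\,(-1)^{(m-1)(|R/G|-1)}(x-\mu)
  \prod_{\substack{O\in R/G\\ O\ne U}}\Bigl(x-\prod_{r\in O}r\Bigr).
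$$
\end{enumerate}
\end{theorem}

\begin{theorem}[\'Etale cohomology]\label{coh}
Choose any prime $l\ne\vchar k$, any embedding $\Q_l\hookrightarrow\CC$, and
any character $\tilde\gamma\colon G\to\CC^\times$ with the same kernel as
$\gamma$. Put $V=\tilde\gamma\otimes(\CC[R]\ominus\triv)$, and let $\epsilon$
be $0$ for odd $|R|$ and $\det V$ for even $|R|$. Then there is an isomorphism
of $G$-representations
$$
  \Het(C_{\bar k},\Q_l)\otimes\CC\;\simeq\;V\ominus\epsilon.
$$
Moreover, the permutation representation on the points at infinity of
$C_{\bar k}$ is $\triv\oplus\epsilon$.
\end{theorem}

In \cite{DD}, Theorem \ref{coh} is deduced from Theorem \ref{quot}. The latter
gives the genus of $C/H$, and so the dimension of the $H$-invariants of $H^1$,
for every subgroup $H$. These dimensions determine a representation with
rational character. The character of $V\ominus\epsilon$ is shown to be rational
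by Clifford theory, and its invariants are then computed case by case.
Guralnick and Howe \cite{GH} had earlier used genera of quotients to find the
characteristic polynomial of a single automorphism of a hyperelliptic curve.

A proof through the Weil--Serre fixed point formula \cite[Ch.~VI, \S4]{Se} is
suggested in the introduction of \cite{DD}, where it is expected to be no
shorter. Such a proof would normally have to find the multiplicities of the
fixed points of wild automorphisms. Our observation is that this can be
avoided. If $\gamma(g)\ne1$, then all fixed points of $g$ are simple, and the
affine ones are just the fixed roots. If $\gamma(g)=1$, we pass to $\iota g$,
which only changes the sign of the trace. (This change of sign is also used in
\cite[\S3]{GH}, in the opposite direction, to reduce to automorphisms of odd
order.) The proof needs no quotient curves and no information on the structure
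of~$G$.

For Theorem \ref{quot} we keep the invariant functions $x$ and $y$ found in
\cite{DD}. One polynomial identity and one congruence replace the passage
through an intermediate quotient and the separate calculations for odd and even
$m$. The same identity yields the remaining theorem in the introduction
of~\cite{DD}.

\begin{theorem}\label{frob}
Let $\vchar k=p>2$, let $q$ be a power of $p$, and assume $\iota\notin G$. If
$\Phi\colon(X,Y)\mapsto(aX^q+b,\,dY^q)$ is a morphism $C\to C$ with
$\Phi G=G\Phi$, then it induces the morphism $\Psi$ of $C/G$ given, in the
coordinates of Theorem \ref{quot}, by
$$
  \Psi x=a^{|G|}x^q+\prod_{g\in G}\bigl(\alpha(g)b+\beta(g)\bigr),\qquad
  \Psi y=\begin{cases}
    d\,y^q&\text{if }\gamma=\triv,\\
    a^{\lfloor m/2\rfloor|G|/m}\,d\,y^q&\text{if }\gamma\ne\triv.
  \end{cases}
$$
Here $m$ is the largest divisor of $|G|$ coprime to $p$.
\end{theorem}

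\subsection*{Outline}
Sections \ref{squot}, \ref{scoh} and \ref{sfrob} prove the three theorems in
order. Section \ref{scoh} does not depend on Section \ref{squot}. Section
\ref{sex} follows the fixed point argument through for a wild automorphism.

\subsection*{Notation}
We write

\smallskip
\begin{tabular}{ll}
$H^1(C)$ & for $\Het(C_{\bar k},\Q_l)\otimes\CC$;\\
$D$ & for the set of points at infinity of $C_{\bar k}$: a single point if\\
    & $|R|$ is odd, and two points exchanged by $\iota$ if $|R|$ is even;\\
$S^g$ & for the set of points of $S$ fixed by $g$;\\
$\triv$, $\ominus$ & for the trivial character, and removal of a direct summand.
\end{tabular}
\smallskip

\noindent
Automorphisms act on functions and on cohomology by pullback.\footnote{To get a
left action one pulls back by $g^{-1}$. The traces below are unchanged by
$g\mapsto g^{-1}$, so the convention is immaterial.}
Applying an affine automorphism $g$ to the equation of $C$, and then comparing
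leading coefficients, gives
\begin{equation}\label{eqf}
  f(g(X))=\gamma(g)^2f(X),\qquad \gamma(g)^2=\alpha(g)^{|R|}.
\end{equation}
If an automorphism $g$ of a smooth curve over $\bar k$ fixes a point $P$ with
uniformiser $t$, then $g(t)=\zeta t+O(t^2)$ for a constant $\zeta$, the
\emph{multiplier} of $g$ at $P$. The fixed point is \emph{simple} if
$\zeta\ne1$. For a rational function $w\ne0$ and a constant $\kappa$, the first
term of the expansion of $w$ in $t$ shows that
\begin{equation}\label{eqmult}
  g(w)=\kappa w\quad\Longrightarrow\quad\kappa=\zeta^{\ord_Pw}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equations for the quotient}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{squot}

The identity we need is a form of the classical computation of the minimal
polynomial of $X$ over a subfield of $k(X)$.

\begin{lemma}\label{orbit}
Let $\Gamma$ be a group of $n$ affine transformations of the line over $k$, and
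let $I(X)=\prod_{g\in\Gamma}g(X)$. Then $k(X)^\Gamma=k(I)$, and
$$
  \prod_{g\in\Gamma}\bigl(Z-g(X)\bigr)=(-1)^{n-1}\bigl(I(Z)-I(X)\bigr).
$$
\end{lemma}

\begin{proof}
The polynomial $I$ is invariant of degree $n$, which gives the first claim. The
two sides of the identity have degree $n$ in $Z$ and agree at $n+1$ elements of
$k(X)$: at each $Z=g(X)$ by invariance, and at $Z=0$ because $I(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
By \eqref{eqf}, only $1$ and $\iota$ can act trivially on $X$.

(1) Here $k(C)^G=k(X)^{G/\langle\iota\rangle}$, and the lemma applies.

From now on $\iota\notin G$, so we may take $\Gamma=G$, $n=|G|$ and $x=I(X)$.
Let $O\subset\bar k$ be an orbit whose points have stabilisers of order $s$.
Specialising $X$ to a point of $O$ in the lemma, and renaming $Z$ as $X$, we get
\begin{equation}\label{eqorb}
  \prod_{r\in O}(X-r)^s=(-1)^{n-1}\Bigl(x-\prod_{r\in O}r^s\Bigr).
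\end{equation}
Any invariant $y\in k(X)^\times Y$ satisfies $k(C)^G=k(x,y)$, since
$k(C)=k(x,y)(X)$ has degree at most $n$ over $k(x,y)$. So it is enough to check
that the stated $y$ is invariant and to compute $y^2$.

(2) The function $y=Y$ is invariant. If $g$ fixes a root of $f$, then
\eqref{eqmult}, applied to $f$ on the $X$-line, gives
$\alpha(g)=\gamma(g)^2=1$. Thus $g$ is a translation with a fixed point, and
$g=1$. Now multiply \eqref{eqorb}, with $s=1$, over all $O\in R/G$, and note
that $(n-1)|R/G|=|R|-|R/G|$.

(3) The group of translations $T=\ker\alpha$ embeds in $(k,+)$, so it has odd
order. By \eqref{eqf}, $\gamma^2$ is trivial on $T$, and hence so is $\gamma$.
Therefore the cyclic group $\alpha(G)\subset k^\times$ is non-trivial. Denote
its order by $m$, choose $h\in G$ such that $\zeta=\alpha(h)$ generates it, and
let $z\in k$ be the fixed point of $h$. Then $G=T\langle h\rangle$ and
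$\gamma(h)\ne1$.

Since $\alpha$ is injective on stabilisers, the stabiliser of $z$ is
$\langle h\rangle$, of order $m$. Each of the $n/m$ points in the orbit of $z$
is fixed by $m-1$ non-trivial elements, and no such element fixes two points.
This accounts for all $n-n/m$ elements outside $T$. So $U$ is the orbit of $z$,
and $m=|G|/|U|$ as in the statement.\footnote{Thus $|U|=|T|$. This is $1$ in
characteristic $0$; in characteristic $p$ it is a power of $p$, while
$p\nmid m$. Also \eqref{eqorb} for $T$ gives
$\prod_{r\in U}(X-r)=\prod_{g\in T}g(X)-\prod_{r\in U}r$, which is how this
factor of $y$ is written in \cite[\S2]{DD}.}

Put $u=\prod_{r\in U}(X-r)$ and $e=\ord_zf\in\{0,1\}$. As $h^m=1$, we can write
$\gamma(h)=\zeta^{-j}$ with $0<j<m$. The group $G$ preserves $u$ up to scalars,
and $T$ fixes it. Applying \eqref{eqmult} at $z$ to $u$ and to $f$ gives
$$
  h(u)=\zeta u,\qquad \zeta^{-2j}=\zeta^e.
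$$
The first equality shows that $u^jY$ is $G$-invariant. The second says that $m$
divides $2j+e$, and $0<2j+e<2m$ forces
$$
  2j+e=m.
$$
Hence $j=\lfloor m/2\rfloor$, $y=u^jY$, and
$$
  y^2=u^{2j}f=c\,u^m\prod_{\substack{O\in R/G\\O\ne U}}\ \prod_{r\in O}(X-r).
$$
Now use \eqref{eqorb}, with $s=m$ for $U$ and $s=1$ for the other orbits. This
is the asserted equation, with sign $(-1)^{(n-1)(|R/G|+1-e)}$. The sign agrees
with the stated one because $n\equiv m\equiv e\pmod 2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fixed points and \'etale cohomology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{scoh}

We use three standard facts.
\begin{itemize}
\item[(a)] If all fixed points of an automorphism $g$ of $C_{\bar k}$ are
simple, their number is $2-\tr(g\mid H^1(C))$. This is the transversal case of
the Lefschetz formula \cite[Thm.~25.1]{Mi}.
\item[(b)] The involution $\iota$ acts on $H^1(C)$ as $-1$. Indeed, the divisors
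$P+\iota P$ are the fibres of $X\colon C\to\PP^1$, so they are linearly
equivalent and $\iota$ is $-1$ on the Jacobian.
\item[(c)] Automorphisms have determinant $1$ on $H^1(C)$. Indeed, they preserve
the cup product pairing, which is alternating and, by Poincar\'e duality
\cite[\S24]{Mi}, non-degenerate.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{coh}]
Put $E=\CC[D]\ominus\triv$ and $W=H^1(C)\oplus E$. Every affine automorphism of
$C$, whether in $G$ or not, acts on $W$. By (b) and the description of $D$, the
involution $\iota$ acts on $W$ as $-1$.

Let $g$ be any affine automorphism with $\gamma(g)\ne1$. By \eqref{eqmult} with
$w=Y$, the constant $\gamma(g)$ is a power of the multiplier at each fixed point
of $g$, so all fixed points are simple. An affine fixed point has
$Y=\gamma(g)Y$, that is $Y=0$. So $g$ has exactly $|R^g|+|D^g|$ fixed points.
As $\tr(g\mid E)=|D^g|-1$, fact (a) gives
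\begin{equation}\label{eqtr}
  \tr(g\mid W)=1-|R^g|\qquad\text{whenever }\gamma(g)\ne1.
\end{equation}

We deduce that for every $g\in G$,
$$
  \tr(g\mid W)=\tilde\gamma(g)\bigl(|R^g|-1\bigr).
$$
\begin{itemize}
\item If $\gamma(g)=-1$, then $\tilde\gamma(g)=-1$, because the common kernel
contains $g^2$ but not $g$. So the claim is \eqref{eqtr}.
\item If $\gamma(g)=1$, then $\tilde\gamma(g)=1$. Apply \eqref{eqtr} to
$\iota g$, which fixes the same roots as $g$ and has the opposite trace.
\item If $\gamma(g)^2\ne1$, then $\alpha(g)\ne1$ by \eqref{eqf}, so $g$ fixes
exactly one $z\in\bar k$. It is a root, as $f(z)=\gamma(g)^2f(z)$. Thus
$|R^g|=1$, and both sides vanish by \eqref{eqtr}.
\end{itemize}
So $W$ and $V$ have the same character, and $H^1(C)\oplus E\simeq V$.

Finally, if $|R|$ is odd then $E=0$, and if $|R|$ is even then $E$ is
one-dimensional and $E=\det V$ by (c). In both cases $E=\epsilon$, which proves
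both assertions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Morphisms of Frobenius type}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sfrob}

We keep the notation of Section \ref{squot}.

\begin{proof}[Proof of Theorem \ref{frob}]
We must compute the pullbacks $\Phi x$ and $\Phi y$. If $a=0$, then $d=0$ and
the formulae are evident, so let $a\ne0$. Write
$\varphi(Z)=aZ^q+b=a(Z-v)^q$ with $v\in\bar k$. On any field containing $k$ the
map $\varphi$ is injective, and it takes $G$-orbits onto $G$-orbits because
$\Phi G=G\Phi$. Applying this to the orbit of $X$ in $k(X)$ and using Lemma
\ref{orbit}, we get
$$
  \Phi x=I(\varphi(X))=\prod_{g\in G}\varphi(g(X))
  =a^n\prod_{g\in G}\bigl(g(X)-v\bigr)^q=a^n\bigl(x-I(v)\bigr)^q.
$$
So $\Phi x-a^nx^q$ is constant, and its value at $X=0$ is $I(b)$, as required.

If $\gamma=\triv$, then $y=Y$ and $\Phi y=dy^q$. Otherwise $U$ is the only orbit
in $\bar k$ with fewer than $n$ points, so $\varphi$ permutes $U$ and
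$$
  \Phi u=\prod_{r\in U}\bigl(\varphi(X)-\varphi(r)\bigr)=a^{n/m}u^q.
$$
Since $y=u^{\lfloor m/2\rfloor}Y$, the formula for $\Phi y$ follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A wild example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sex}

Let $p$ be an odd prime, let $C$ be the curve $Y^2=X^p-X$ over $\F_p$, and let
$g\colon(X,Y)\mapsto(X+1,Y)$. The only fixed point of $g$ is the point at
infinity, and it is not simple, as $g$ has order $p$. The automorphism
$\iota g\colon(X,Y)\mapsto(X+1,-Y)$ also fixes this point only, but its
multiplier there is $-1$. Hence
$$
  \tr(g\mid H^1(C))=-\tr(\iota g\mid H^1(C))=-(2-1)=-1,
$$
which is the trace of $g$ on $\CC[\F_p]\ominus\triv$. The Lefschetz formula for
$g$ itself now shows that its fixed point has multiplicity $3$, a number that
the proof never had to compute.

\begin{thebibliography}{9}

\bibitem{DD}
T.~Dokchitser, V.~Dokchitser,
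\emph{Quotients of hyperelliptic curves and \'etale cohomology},
Q.~J.~Math. \textbf{69} (2018), 747--768; arXiv:1510.08880.

\bibitem{GH}
R.~M.~Guralnick, E.~W.~Howe,
\emph{Characteristic polynomials of automorphisms of hyperelliptic curves},
in: Arithmetic, geometry, cryptography and coding theory,
Contemp. Math. \textbf{487}, Amer. Math. Soc., 2009; arXiv:0804.0578.

\bibitem{Mi}
J.~S.~Milne,
\emph{Lectures on \'etale cohomology}, version 2.21, 2013,
available at \texttt{www.jmilne.org/math/}.

\bibitem{Se}
J.-P.~Serre,
\emph{Local fields}, Graduate Texts in Mathematics \textbf{67}, Springer, 1979.

\end{thebibliography}

\end{document}
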